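\documentclass[12pt]{amsart}

\usepackage[margin=2.8cm]{geometry}
\usepackage{times}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{problem}[lemma]{Problem}

\theoremstyle{remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}

\title{The shameful inequality and hypergraph coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Color $n$ vertices independently and uniformly with $k$ colors. The shameful conjecture of Bartels and Welsh, in the form proved by Dong, says that for a graph the probability of obtaining a proper coloring increases with $k$ once $k\geq n$. We prove that for every hypergraph, with no restriction on the sizes of its edges, this probability is already nondecreasing from $k=100n/\log n$ on, provided that $n$ is large. The order $n/\log n$ is optimal. The result applies in particular to the dichromatic polynomial of a digraph, for which even the case $k=n$ was recently posed as a conjecture.

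The proof combines an exact formula for the increment of this probability with the Kruskal--Katona theorem, applied to the vertices that are alone in their color class. We also show that the hypergraph structure is needed: for general families of colorings closed under splitting a class, the threshold is linear in $n$.
\end{abstract}

\maketitle

\section{Introduction}

In 1995, Bartels and Welsh~\cite{BW} considered the number of colors used by a uniformly random proper $n$-coloring of a graph on $n$ vertices. They conjectured that its mean is smallest when the graph has no edges. In terms of the chromatic polynomial $P$, this is the case $k=n$ of the inequality
\begin{equation}\label{eq:S}
\frac{P(k)}{k^n}\ \geq\ \frac{P(k-1)}{(k-1)^n},
\end{equation}
which says that one more color does not make a random coloring less likely to be proper. The statement looked obvious but resisted proof, and it became known as the \emph{shameful conjecture}. Two years later, Seymour~\cite{Sey} proved that $P(n)\geq\frac{685}{252}P(n-1)$, with a constant just below $e$. His argument uses little more than the fact that a color class can be split, and it applies to what he called consistent sets of colorings. In 2000, Dong~\cite{Dong} proved~\eqref{eq:S} for all graphs and all real $k\geq n$.

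Some lower bound on $k$ is necessary. As McDiarmid observed, \eqref{eq:S} fails for the complete bipartite graph $K_{10,10}$ and $k=3$, and complete multipartite graphs give counterexamples with $k$ of order $n/\log n$. Fadnavis~\cite{Fad} proved~\eqref{eq:S} for claw-free graphs and all $k\geq2$, and for graphs of maximum degree $D$ and $k\geq 36D^{3/2}$. In terms of $n$ alone, Dong's range is the best one that we know of in the literature.

\vspace{10pt}

Much less is known for other kinds of colorings. In 2026, Crew, Keller, Kuehr, Lin, Monroy Rodr\'iguez and Williams~\cite{Crew} studied the \emph{dichromatic polynomial}, which counts the colorings of a digraph with no monochromatic directed cycle. They carried Seymour's bound over to this polynomial, and they conjectured that it satisfies the shameful inequality. Graph and digraph colorings are both special cases of hypergraph colorings, where no edge may be monochromatic. It is therefore natural to ask how many colors guarantee~\eqref{eq:S} for all hypergraphs on $n$ vertices.

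\vspace{10pt}

In this note we answer this question up to a constant factor. Our results are the following:
\begin{itemize}
\item for large $n$, inequality~\eqref{eq:S} holds for every hypergraph on $n$ vertices and every integer $k\geq 100n/\log n$, see Theorem~\ref{thm:main}. This cannot be improved below $n/(8\log n)$, see Proposition~\ref{prop:sharp};
\item for every $n$, it holds for $k\geq n-1$ and every family of colorings closed under permuting the colors and splitting a class, see Corollary~\ref{cor:linear}. This contains the conjectured inequality for digraphs. In this generality a linear number of colors is necessary, see Proposition~\ref{prop:linear}.
\end{itemize}

The main difficulty is that~\eqref{eq:S} is an equality when there are no edges, and is almost an equality when there are few. An estimate with an additive error can therefore never suffice, and we use two complementary arguments:
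\begin{itemize}
\item we build a new color class out of vertices that are alone in their classes. The Kruskal--Katona theorem then gives~\eqref{eq:S} up to a small error, with a gain that measures how often a move is forbidden. Together with an entropy bound, this shows that in a counterexample proper colorings cannot be too rare;
\item when proper colorings are not too rare, they inherit the concentration properties of unrestricted colorings. We then estimate an exact formula for the difference of the two sides of~\eqref{eq:S}, with errors proportional to the main term.
\end{itemize}
Several ingredients are classical. Splitting a class with an unused color is Seymour's device. The exact formula comes from solving the Stein equation of the binomial distribution, as in~\cite{Ehm}. The sign-change argument in Lemma~\ref{lem:shock} is borrowed from reliability theory~\cite{EMP}.

Section~\ref{sec:exact} contains the definitions, the main statement, the exact formula and the consequence of the Kruskal--Katona theorem that we need. The two arguments above are carried out in Section~\ref{sec:recolor}. In Section~\ref{sec:concl} we give the examples showing sharpness and state the questions that remain.

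\section{Complexes and forbidden colors}\label{sec:exact}

Throughout, $V$ is a set of $n$ vertices, $[k]=\{1,\dots,k\}$, logarithms are natural, and $(y)_i=y(y-1)\cdots(y-i+1)$.

\subsection{Proper colorings}

A \emph{$k$-coloring} of a set $W\subseteq V$ is a map $\kappa\colon W\to[k]$. Its \emph{classes} are the sets $C_c(\kappa)=\kappa^{-1}(c)$ for $c\in[k]$. We write $u(\kappa)$ for the number of \emph{unused} colors, that is, of empty classes.

\begin{definition}
A \emph{complex} on $V$ is a family $\Delta$ of subsets of $V$, called \emph{faces}, which contains all singletons and is closed under taking subsets. A coloring is \emph{proper} if all its classes are faces. We denote by $\Omega_k$ the set of proper $k$-colorings of $V$, and we put $P(k)=|\Omega_k|$.
\end{definition}

\begin{example}
For a hypergraph whose edges have at least two vertices, let the faces be the sets containing no edge. Then $P$ is the chromatic polynomial of the hypergraph, and every complex arises in this way. For a loopless digraph, the sets inducing no directed cycle form a complex, and $P$ is the dichromatic polynomial. Partitions of a graph into induced forests, and of a loopless matroid into independent sets, are further examples.
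\end{example}

\begin{theorem}\label{thm:main}
There is $n_0$ such that~\eqref{eq:S} holds for every complex on $n\geq n_0$ vertices and every integer $k\geq 100n/\log n$.
\end{theorem}

It is convenient to allow a more general setting in this section. Let $\UU$ be a family of set partitions of $V$ which is \emph{closed under refinement}: splitting a block of a member of $\UU$ gives a member of $\UU$. Call a coloring of $V$ proper if its nonempty classes form a partition in $\UU$, and define $\Omega_k$ and $P(k)$ as before. This is essentially the setting of Seymour's consistent sets. A complex gives such a family, namely the partitions into faces.

Exactly $P(k-1)$ members of $\Omega_k$ avoid a given color. Hence
\begin{equation}\label{eq:D}
D:=\sum_{\kappa\in\Omega_k}\Big(k\big(1-\tfrac1k\big)^n-u(\kappa)\Big)
=k\Big(\big(1-\tfrac1k\big)^nP(k)-P(k-1)\Big),
\end{equation}
and~\eqref{eq:S} is equivalent to $D\geq0$.

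\subsection{An exact formula}

Fix $k\geq2$. For real $y\geq0$ define
\begin{equation}\label{eq:d}
d(y)=\int_0^1\Big(\frac{(k-1)t}{k-t}\Big)^{y}\Big(1-\frac tk\Big)^{n-1}dt .
\end{equation}
The fraction in the integrand lies in $[0,t]$. Thus $d$ is convex and nonincreasing, with values in $[0,1]$. For a $k$-coloring $\tau$ of $V\setminus\{v\}$ we put
\[
\bar d(\tau)=\frac1k\sum_{c\in[k]}d\big(|C_c(\tau)|\big).
\]
The mean size of a class of $\tau$ is $(n-1)/k$, so Jensen's inequality gives
\begin{equation}\label{eq:jensen}
\bar d(\tau)\geq d(i)\qquad\text{for all } i\geq (n-1)/k .
\end{equation}
We say that a color $c$ is \emph{forbidden} for $(v,\tau)$ if extending $\tau$ by $v\mapsto c$ does not give a proper coloring.

\begin{proposition}\label{prop:exact}
We have
\begin{equation}\label{eq:exact}
D=\sum_{v\in V}\ \sum_{\tau\colon V\setminus\{v\}\to[k]}\ \sum_{c\text{ forbidden}}\Big(\bar d(\tau)-d\big(|C_c(\tau)|\big)\Big).
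\end{equation}
\end{proposition}

\begin{proof}
For an integer $i\geq 0$ we have $d(i)=(1-\frac1k)^i\int_0^1t^i(1-\frac tk)^{n-1-i}dt$. Integrate the derivative of $t^i(1-\frac tk)^{n-i}$ over $[0,1]$ and multiply by $k(1-\frac1k)^i$. For $0\leq i\leq n$ this gives
\[
k\Big(\big(1-\tfrac1k\big)^n-\one_{i=0}\Big)=(k-1)\,i\,d(i-1)-(n-i)\,d(i),
\]
where the first term on the right is zero if $i=0$. Let $\kappa$ be a $k$-coloring of $V$, and let $\kappa_v$ be its restriction to $V\setminus\{v\}$. We sum the identity over $i=|C_c(\kappa)|$, $c\in[k]$, and distribute the right-hand side among the vertices:
\begin{align*}
k\Big(k\big(1-\tfrac1k\big)^n-u(\kappa)\Big)
&=\sum_{v\in V}\Big((k-1)\,d\big(|C_{\kappa(v)}(\kappa_v)|\big)-\sum_{c\neq\kappa(v)}d\big(|C_c(\kappa_v)|\big)\Big)\\
&=k\sum_{v\in V}\Big(d\big(|C_{\kappa(v)}(\kappa_v)|\big)-\bar d(\kappa_v)\Big).
\end{align*}
Summing over $\kappa\in\Omega_k$, we find that $D$ is the sum of $d(|C_c(\tau)|)-\bar d(\tau)$ over all $v$, all $\tau$, and all colors $c$ that are not forbidden. For fixed $(v,\tau)$ the sum over all colors is zero, and~\eqref{eq:exact} follows.
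\end{proof}

As the last sentence of the proof shows, pairs $(v,\tau)$ for which every color is forbidden contribute nothing to~\eqref{eq:exact}. In particular, for a complex we may restrict the sum to proper $\tau$. A color $c$ is then forbidden exactly when $C_c(\tau)\cup\{v\}$ is not a face.

\begin{corollary}\label{cor:linear}
Inequality~\eqref{eq:S} holds for every family closed under refinement and every integer $k\geq\max(2,n-1)$.
\end{corollary}

\begin{proof}
Consider a pair $(v,\tau)$ for which some color is not forbidden. Putting $v$ in a class of its own refines the resulting partition, so no unused color of $\tau$ is forbidden. Every forbidden color therefore satisfies $|C_c(\tau)|\geq1\geq(n-1)/k$, and its term is nonnegative by~\eqref{eq:jensen}.
\end{proof}

\subsection{Densities of faces}

For smaller $k$, formula~\eqref{eq:exact} has negative terms. To control them we use the following consequence of the Kruskal--Katona theorem.

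\begin{theorem}[\cite{BT}]\label{thm:BT}
Consider a family of subsets of an $s$-element set which is closed under taking subsets. Let $a_i$ be the proportion of the $i$-element subsets that belong to it. Then $a_i^{1/i}$ is nonincreasing for $1\leq i\leq s$.
\end{theorem}

\begin{lemma}\label{lem:shock}
Let $(a_i)_{i\geq0}$ be nonnegative numbers such that $a_0=a_1=1$ and $a_i^{1/i}$ is nonincreasing for $i\geq1$. For $\theta>0$ put
\[
f=\sum_{i\geq0}a_i\frac{\theta^i}{i!},\qquad
f^\bullet=\sum_{i\geq0}i\,a_i\frac{\theta^i}{i!},\qquad
\psi=\theta-\log f .
\]
Then $\psi\geq0$ and $f^\bullet\leq f\log f-\psi$.
\end{lemma}

\begin{proof}
We have $1<f\leq e^\theta$, so $\psi\geq0$ and $f=e^{\lambda\theta}$ for some $\lambda\in(0,1]$. Put $b_i=(a_i-\lambda^i)\theta^i/i!$. Then
\[
b_0=0,\qquad b_1=\psi,\qquad \sum_ib_i=0,\qquad \sum_i i\,b_i=f^\bullet-f\log f .
\]
If no $b_i$ is negative, then all of them vanish and the claim holds. Otherwise let $j\geq2$ be the first index with $b_j<0$. By the monotonicity of $a_i^{1/i}$, we have $b_i<0$ for all $i\geq j$. All terms of $\sum_i(i-j)b_i$ are therefore nonpositive, and
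\[
\sum_i i\,b_i=\sum_i(i-j)b_i\leq(1-j)b_1\leq-\psi.\qedhere
\]
\end{proof}

\section{Recoloring arguments}\label{sec:recolor}

In this section we prove Theorem~\ref{thm:main}. By Corollary~\ref{cor:linear} we may assume that
\[
100n/\log n\leq k\leq n-2 .
\]
We fix a complex $\Delta$ on $V$ and put
\[
m=k-1,\qquad x=n/k,\qquad L=\lceil(\log n)^2\rceil,\qquad T=\lceil n^{1/2}\rceil .
\]
All statements are for $n$ larger than an absolute constant, and all implied constants are absolute. We will repeatedly use that
\begin{equation}\label{eq:sizes}
k=n^{1-o(1)},\qquad L=n^{o(1)},\qquad e<e^x\leq n^{0.01},\qquad (k/m)^n\leq(1+n^{-0.9})e^x .
\end{equation}

\subsection{Singleton classes}

For a coloring $\kappa$, let $\Sigma(\kappa)$ be the set of vertices that are alone in their class, and let $s(\kappa)=|\Sigma(\kappa)|$. Let $a_i(\kappa)$ be the proportion of the $i$-element subsets of $\Sigma(\kappa)$ that are faces, with $a_i(\kappa)=0$ for $i>s(\kappa)$. We omit the argument when it is clear. If $P(m)>0$, the symbols $\PP$ and $\EE$ refer to a uniformly random $\sigma\in\Omega_m$.

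\begin{lemma}\label{lem:switch}
The following statements hold.
\begin{enumerate}
\item Let $S\subseteq V$, and let $\mathcal R$ be a set of proper $m$-colorings of $V\setminus S$, each with at least $|S|$ unused colors. Then
\[
|\mathcal R|=\sum_\sigma\frac{1}{(u(\sigma)+|S|)_{|S|}},
\]
where $\sigma$ runs over the members of $\Omega_m$ such that $S\subseteq\Sigma(\sigma)$ and $\sigma|_{V\setminus S}\in\mathcal R$.
\item For every $\ell$, at most $\ell^2\,2^{-L}P(\ell)$ members of $\Omega_\ell$ have both an unused color and a class with at least $L$ vertices.
\item At most $TP(k)/k$ members of $\Omega_m$ have fewer than $T$ unused colors.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The extensions $\sigma$ of $\rho\in\mathcal R$ with $S\subseteq\Sigma(\sigma)$ are obtained by giving distinct unused colors to the vertices of $S$. There are $(u(\rho))_{|S|}$ of them. They are proper and satisfy $u(\sigma)=u(\rho)-|S|$.

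(2) Given such a coloring, fix an unused color $b$ and a color $a$ whose class has at least $L$ vertices. Recoloring an arbitrary subset of this class with $b$ produces at least $2^L$ proper colorings. The original coloring is determined by the result and the pair $(a,b)$.

(3) The colorings in question are the $\kappa\in\Omega_k$ which avoid the color $k$ and satisfy $u(\kappa)\leq T$. By the symmetry of the colors, their number is $\frac1k\sum u(\kappa)$, the sum being over all $\kappa\in\Omega_k$ with $u(\kappa)\leq T$.
\end{proof}

\subsection{A counterexample has many proper colorings}

Our first goal is the following statement.

\begin{proposition}\label{prop:many}
If~\eqref{eq:S} fails, then $P(m)\geq m^n\exp(-n^{0.6})$.
\end{proposition}

Until the end of this subsection we assume that~\eqref{eq:S} fails. Then $P(m)>0$, and by~\eqref{eq:sizes}
\begin{equation}\label{eq:fail}
P(k)\leq(1+n^{-0.9})\,e^xP(m).
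\end{equation}
Lemma~\ref{lem:switch}(3) now gives
\begin{equation}\label{eq:fewunused}
\PP(u<T)\leq 2Te^x/k\leq n^{-0.49+o(1)} .
\end{equation}

For $\kappa$ in $\Omega_m$ or $\Omega_k$, let $\FF(\kappa)$ be the set of faces $F\subseteq\Sigma(\kappa)$ with $|F|\leq L$. We define the following functions of $\kappa$:
\[
z=\frac1{u+L},\qquad f=\sum_{F\in\FF}z^{|F|},\qquad f^\bullet=\sum_{F\in\FF}|F|z^{|F|},\qquad \theta=sz,\qquad \psi=\theta-\log f .
\]
They are invariant under permutations of the colors, and $f\geq1$. If $s\geq1$, they are the quantities of Lemma~\ref{lem:shock} for the sequence $a_i\cdot\big((s)_i/s^i\big)\cdot\one_{i\leq L}$. The $i$-th root of each of the three factors is nonincreasing in $i$, for the first one by Theorem~\ref{thm:BT}. Hence
\begin{equation}\label{eq:pointwise}
\psi\geq0\qquad\text{and}\qquad\log f\geq\frac{f^\bullet}{f}+\frac{\psi}{f}.
\end{equation}
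These inequalities are trivially true if $s=0$.

\begin{lemma}\label{lem:moments}
We have $\EE f\leq(1+n^{-0.9})e^x$ and $\EE[f^\bullet/f]\geq x-n^{-0.48}$.
\end{lemma}

\begin{proof}
A member of $\Omega_k$ consists of a face $F$, which receives the color $k$, and a proper $m$-coloring of $V\setminus F$. By Lemma~\ref{lem:switch}(1),
\[
P(k)\geq\sum_{\sigma\in\Omega_m}\sum_{F\in\FF(\sigma)}\frac1{(u(\sigma)+|F|)_{|F|}}\geq\sum_{\sigma\in\Omega_m}f(\sigma).
\]
The first claim follows from~\eqref{eq:fail}.

For $\sigma\in\Omega_m$ and $F\in\FF(\sigma)$, let $\sigma^F\in\Omega_k$ be obtained by recoloring $F$ with the color $k$. Give the pair $(\sigma,F)$ the weight $\omega(\sigma,F)=z(\sigma)^{|F|}/f(\sigma)$, so that
\[
\sum_F\omega(\sigma,F)=1,\qquad\sum_F|F|\,\omega(\sigma,F)=f^\bullet(\sigma)/f(\sigma).
\]
Let $\Omega^*=\{\kappa\in\Omega_k: u(\kappa)\geq T\}$. We claim that if $\kappa\in\Omega^*$ and $|C_k(\kappa)|\leq L$, then
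\begin{equation}\label{eq:weight}
\sum_{(\sigma,F):\ \sigma^F=\kappa}\omega(\sigma,F)=\frac{1+O(L^2/T)}{f(\kappa)} .
\end{equation}
Indeed, $F=C_k(\kappa)$ is determined. The colorings $\sigma$ in the sum have a common value of $u(\sigma)$, which lies between $u(\kappa)-L$ and $u(\kappa)$. Their number is
\[
(u(\sigma)+|F|)_{|F|}=(1+O(L^2/T))\,z(\sigma)^{-|F|}.
\]
Moreover, $\Sigma(\kappa)\subseteq\Sigma(\sigma)\subseteq\Sigma(\kappa)\cup F$. Since $\Delta$ is closed under taking subsets, adding one vertex to $\Sigma$ multiplies $f$ by a factor between $1$ and $1+z$. Passing from $z(\kappa)$ to $z(\sigma)$ multiplies each term of $f$ by $1+O(L^2/T)$. Thus $f(\sigma)=(1+O(L^2/T))f(\kappa)$, which proves~\eqref{eq:weight}.

Put $W=\sum_{\kappa\in\Omega^*}1/f(\kappa)$. If $u(\sigma)\geq T$, then $\sigma^F\in\Omega^*$ for all $F\in\FF(\sigma)$. Therefore~\eqref{eq:weight} gives
\[
P(m)\,\PP(u\geq T)\leq(1+O(L^2/T))\,W .
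\]
By the symmetry of the colors, $\sum_{\kappa\in\Omega^*}|C_k(\kappa)|/f(\kappa)=xW$. By Lemma~\ref{lem:switch}(2), the terms with $|C_k(\kappa)|>L$ contribute at most $nk^22^{-L}P(k)$ to this sum. Using~\eqref{eq:weight} again, we get
\[
P(m)\,\EE[f^\bullet/f]\geq(1-O(L^2/T))\,xW-nk^22^{-L}P(k).
\]
The second claim follows from the last two displays, \eqref{eq:fail} and~\eqref{eq:fewunused}.
\end{proof}

Call a pair $(v,c)\in V\times[m]$ \emph{blocked} in $\sigma\in\Omega_m$ if $C_c(\sigma)\cup\{v\}$ is not a face. Equivalently, recoloring $v$ with $c$ makes $\sigma$ improper.

\begin{lemma}\label{lem:blocked}
The expected number of blocked pairs is at most $m\,n^{0.56}$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=y-1-\log y\geq0$. By~\eqref{eq:pointwise} and Lemma~\ref{lem:moments},
\[
\EE\big[\varphi(fe^{-x})+\psi/f\big]\leq\EE\big[fe^{-x}-1+x-f^\bullet/f\big]\leq2n^{-0.48}.
\]
Since $\varphi(y)>0.3$ for $y\geq2$, it follows that
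\begin{equation}\label{eq:psi}
\PP(f>2e^x)\leq7n^{-0.48},\qquad
\EE\min(\psi,1)\leq(7+4e^x)\,n^{-0.48}\leq n^{-0.46}.
\end{equation}
Call $\sigma$ \emph{regular} if $u\geq T$, $f\leq2e^x$, $\psi\leq1$, and all classes have fewer than $L$ vertices. By~\eqref{eq:fewunused}, \eqref{eq:psi} and Lemma~\ref{lem:switch}(2), $\sigma$ is regular with probability at least $1-n^{-0.45}$. A regular coloring satisfies $\theta=\log f+\psi\leq x+2$.

We now count the triples $(\sigma,v,c)$ such that $\sigma$ is regular and $(v,c)$ is blocked in $\sigma$. To such a triple we associate the non-face $S=C_c(\sigma)\cup\{v\}$, which has at most $L$ vertices, and the coloring $\rho=\sigma|_{V\setminus S}$, which has at least $T$ unused colors. The triple is determined by $(S,\rho)$, the vertex $v\in S$ and the colors $c$ and $\sigma(v)$. So each pair $(S,\rho)$ comes from at most $Lm^2$ triples.

Let $\sigma'\in\Omega_m$ be an extension of $\rho$ with $S\subseteq\Sigma(\sigma')$. Then $u(\sigma')\geq u(\sigma)-L$ and $s(\sigma')\leq s(\sigma)+L+1$. Hence $\theta(\sigma')\leq x+3$ and $(u(\sigma')+|S|)_{|S|}\geq\frac12z(\sigma')^{-|S|}$. By Lemma~\ref{lem:switch}(1), the number of pairs $(S,\rho)$ is at most
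\[
2\sum_{\substack{\sigma'\in\Omega_m\\ \theta(\sigma')\leq x+3}}\ \sum_{\substack{S\subseteq\Sigma(\sigma')\\ S\notin\Delta}}z(\sigma')^{|S|}.
\]
The inner sum is at most $(1+z)^s-f\leq e^\theta-f=e^\theta(1-e^{-\psi})\leq e^{x+3}\min(\psi,1)$, all evaluated at $\sigma'$. By~\eqref{eq:psi}, the expected number of blocked pairs is thus at most
\[
nm\cdot n^{-0.45}+Lm^2\cdot2e^{x+3}n^{-0.46}\leq m\,n^{0.56}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
We use the standard entropy proof of the edge-isoperimetric inequality. Let $Z_v\geq1$ be the number of colors $c$ for which $(v,c)$ is not blocked. Given the colors of all other vertices, $\sigma(v)$ is uniform on these $Z_v$ colors. By the chain rule, and because conditioning does not increase the entropy $H$,
\[
\log P(m)=H(\sigma)\geq\sum_{v}H\big(\sigma(v)\,\big|\,\sigma|_{V\setminus\{v\}}\big)=\sum_v\EE\log Z_v .
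\]
By convexity, $\log(m/Z)\leq\frac{m-Z}{m-1}\log m$ for $1\leq Z\leq m$. Lemma~\ref{lem:blocked} then gives
\[
\log\frac{m^n}{P(m)}\leq\frac{\log m}{m-1}\sum_v\EE[m-Z_v]\leq2n^{0.56}\log n\leq n^{0.6}.\qedhere
\]
\end{proof}

\subsection{Many proper colorings imply the inequality}

We now drop the assumption that~\eqref{eq:S} fails, and prove the complementary statement.

\begin{proposition}\label{prop:dense}
If $P(m)\geq m^n\exp(-n^{0.6})$, then~\eqref{eq:S} holds.
\end{proposition}

\subsubsection{Typical colorings}

Let $X$ be a function of at most $n$ independent random colors, and suppose that changing one color changes $X$ by at most $2$. The bounded differences inequality~\cite{McD} shows that $X$ is within $n^{0.85}$ of its mean, except with probability at most
\[
\varepsilon:=2\exp(-n^{0.7}/2).
\]
This applies to the functions $u$, $s$ and $k\bar d$ of an unrestricted uniform coloring.

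For $|S|\leq L$, call an $m$-coloring of $V\setminus S$ \emph{balanced} if
\[
|u-ke^{-x}|\leq2n^{0.85}\qquad\text{and}\qquad|s-ne^{-x}|\leq2n^{0.85}.
\]
For an unrestricted coloring of $n'=n-|S|$ vertices, the means of $u$ and $s$ are $m(1-\frac1m)^{n'}$ and $n'(1-\frac1m)^{n'-1}$. They differ from $ke^{-x}$ and $ne^{-x}$ by $n^{o(1)}$. Hence at most $2\varepsilon m^n$ of the $m$-colorings of $V\setminus S$ are not balanced. Since $ke^{-x}\geq n^{0.99-o(1)}$, a balanced coloring has more than $L$ unused colors, and it satisfies
\begin{equation}\label{eq:ratio}
\frac{(s)_i}{(u+i)_i}=\big(1+O(n^{-0.13})\big)\,x^i\qquad\text{for }i\leq L .
\end{equation}

Let $p_i=e^{-x}x^i/i!$ be the Poisson weights. We have $\sum_{i\geq L}p_i\leq(ex/L)^L\leq e^{-2L}$. For $\sigma\in\Omega_m$ define
\[
\beta(\sigma)=\sum_{i\geq0}p_i\big(1-a_i(\sigma)\big).
\]

\begin{lemma}\label{lem:beta}
At most $\varepsilon m^n$ balanced colorings $\sigma\in\Omega_m$ satisfy $\beta(\sigma)>n^{-0.1}$.
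\end{lemma}

\begin{proof}
For each such coloring there is an $i$ with $2\leq i\leq L$ and $p_i(1-a_i)\geq n^{-0.11}$. Fix $i$, and let $N$ be the number of balanced $\sigma\in\Omega_m$ satisfying this inequality. Put $r=\lceil n^{0.8}\rceil$ and $U=ke^{-x}+3n^{0.85}$.

Given such a $\sigma$, choose one after another $r$ disjoint non-faces of size $i$ inside $\Sigma(\sigma)$. At each step, the proportion of the $i$-element subsets of $\Sigma(\sigma)$ that meet an earlier choice is at most $rL^2/s\leq n^{-0.18}\leq\frac12(1-a_i)$. The number of available choices is therefore at least
\[
\tfrac12(1-a_i)\binom si=\big(\tfrac12+o(1)\big)\,k\,p_i(1-a_i)\,U^{i-1}\geq n^{0.88}\,U^{i-1}.
\]
Fix a linear order on $V$, and give all vertices of each chosen set the color of its smallest vertex. The result is an $m$-coloring with at most $U$ unused colors. Its classes that are not faces are exactly the chosen sets. To recover $\sigma$ and the sequence of choices, it suffices to order these $r$ classes and to specify an unused color for each of their $(i-1)r$ non-minimal vertices. Hence
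\[
N\,\big(n^{0.88}U^{i-1}\big)^r\leq m^n\,r!\,U^{(i-1)r},
\]
and so $N\leq m^ne^{-r}$. It remains to sum over $i\leq L$.
\end{proof}

Call $\sigma\in\Omega_m$ \emph{typical} if it is balanced and $\beta(\sigma)\leq n^{-0.1}$. Under the hypothesis of Proposition~\ref{prop:dense}, we have
\begin{equation}\label{eq:tiny}
\frac{\varepsilon m^n}{P(m)}\leq\exp(-n^{0.65})
\qquad\text{and}\qquad
\PP(\sigma\text{ is not typical})\leq3\exp(-n^{0.65}).
\end{equation}
These quantities are smaller than $e^{-2L}$ even after multiplication by $n^{O(L)}$.

\subsubsection{The main term}

For $i\geq0$ let
\[
\delta_i=\int_0^1t^ie^{-xt}\,dt,\qquad
g_i=\frac{x^{i+1}}{i!}\,(e^{-x}-\delta_i)=xp_i-\sum_{j>i}p_j .
\]
The last equality is the usual integral formula for the Poisson tail.

\begin{lemma}\label{lem:mainterm}
If $\sigma\in\Omega_m$ and $s(\sigma)\geq1$, then $\sum_{i\geq0}(a_i-a_{i+1})\,g_i\geq e^{-x}\beta-\beta^2$.
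\end{lemma}

\begin{proof}
We have $g_{i-1}-g_i=(i-x-1)p_i$ for $i\geq1$, and $g_i\to0$. Summation by parts gives
\[
\sum_{i\geq0}(a_i-a_{i+1})g_i=\sum_{i\geq0}(1-a_i)(i-x-1)p_i=-1+(x+1)(1-\beta)-\sum_{i\geq0}i\,a_ip_i .
\]
By Theorem~\ref{thm:BT}, we can apply Lemma~\ref{lem:shock} to the sequence $(a_i)$ with $\theta=x$. In the notation of that lemma, $f=e^x(1-\beta)$ and $\psi=-\log(1-\beta)\geq\beta$, and its conclusion reads
\[
\sum_{i\geq0}i\,a_ip_i\leq(1-\beta)(x-\psi)-e^{-x}\psi .
\]
Our sum is thus at least $(1-\beta)(1+\psi)-1+e^{-x}\psi\geq-\beta^2+e^{-x}\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
We show that $D\geq0$, using~\eqref{eq:exact} with the sum restricted to proper $\tau$. By~\eqref{eq:jensen}, every term with $|C_c(\tau)|\geq x$ is nonnegative. If all non-faces have at least $x+1$ vertices, this covers every term. We may therefore assume that there is a non-face $S_0$ with $j:=|S_0|<x+1$. We discard the terms with $|C_c(\tau)|\geq L$ and estimate the others in three steps.

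\emph{Step 1: the summands.} For an unrestricted uniform $\tau$, each class has a binomial size with parameters $n-1$ and $1/k$. By~\eqref{eq:d}, the mean of $\bar d(\tau)$ equals
\[
\int_0^1\Big[\Big(1-\frac1k+\frac1k\cdot\frac{(k-1)t}{k-t}\Big)\Big(1-\frac tk\Big)\Big]^{n-1}dt=\Big(1-\frac1k\Big)^{n-1}\geq e^{-x}-\frac{2x}{k}.
\]
So for each $v$, all but $\varepsilon k^{n-1}$ colorings $\tau$ satisfy $\bar d(\tau)\geq e^{-x}-n^{-0.14}$. It also follows from~\eqref{eq:d} that $d(i)\leq e^{1/k}\delta_i\leq\delta_i+n^{-0.14}$.

Call $(B,v)$ a \emph{boundary pair of size $i$} if $B$ is a face with $i$ vertices and $B\cup\{v\}$ is not a face. Let $M_i$ be $1/P(m)$ times the number of triples $(B,v,\rho)$, where $(B,v)$ is a boundary pair of size $i$ and $\rho$ is a proper $m$-coloring of $V\setminus(B\cup\{v\})$. There are exactly $kP(m)M_i$ terms with $|C_c(\tau)|=i$, the factor $k$ being the choice of $c$. At most $n\varepsilon k^n$ terms involve an exceptional $\tau$, and in each of them we replace $\bar d(\tau)$ by $e^{-x}-n^{-0.14}$ at a cost of at most $1$. By~\eqref{eq:sizes} and~\eqref{eq:tiny},
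\begin{equation}\label{eq:step1}
\frac{D}{kP(m)}\geq\sum_{i<L}M_i\,\big(e^{-x}-\delta_i-2n^{-0.14}\big)-O(e^{-L}).
\end{equation}

\emph{Step 2: the multiplicities.} For $\sigma\in\Omega_m$, the number of boundary pairs of size $i$ with $B\cup\{v\}\subseteq\Sigma(\sigma)$ is
\[
\binom si(s-i)\,a_i-\binom s{i+1}(i+1)\,a_{i+1}=\frac{(s)_{i+1}}{i!}\,(a_i-a_{i+1}).
\]
For $i<L$, apply Lemma~\ref{lem:switch}(1) to each of the at most $n^L$ boundary pairs of size $i$, with $S=B\cup\{v\}$. The colorings $\rho$ with fewer than $|S|$ unused colors are not balanced. By~\eqref{eq:tiny}, they contribute $O(e^{-2L})$ to $M_i$, and so do the colorings $\sigma$ that are not typical. Let $\one_{\mathrm{typ}}$ be the indicator of typical colorings. Using~\eqref{eq:ratio}, we obtain
\[
M_i=\big(1+O(n^{-0.13})\big)\,\frac{x^{i+1}}{i!}\,\EE\big[\one_{\mathrm{typ}}\,(a_i-a_{i+1})\big]+O(e^{-2L}).
\]
We substitute this into~\eqref{eq:step1}. To bound the relative errors, note that $a_i\geq a_{i+1}$ and
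\[
\sum_{i<L}\frac{x^{i+1}}{i!}(a_i-a_{i+1})\leq\sum_{i<L}(i+1)\,e^xp_{i+1}(1-a_{i+1})\leq Le^x\beta .
\]
Moreover, $|g_i|\leq xe^{-2L}$ for $i\geq L$, so the sum of $(a_i-a_{i+1})g_i$ can be extended to all $i$ at a cost of $O(e^{-L})$. Lemma~\ref{lem:mainterm} now gives
\[
\frac{D}{kP(m)}\geq\EE\Big[\one_{\mathrm{typ}}\,\beta\,\big(e^{-x}-\beta-O(n^{-0.13}Le^x)\big)\Big]-O(e^{-L}).
\]
We have $e^{-x}\geq n^{-0.01}$, and $\beta\leq n^{-0.1}$ for typical colorings. Therefore
\begin{equation}\label{eq:step2}
\frac{D}{kP(m)}\geq\tfrac12e^{-x}\,\EE[\one_{\mathrm{typ}}\,\beta]-O(e^{-L}).
\end{equation}

\emph{Step 3: a lower bound for the main term.} At least half of the members of $\Omega_m$ are typical. In each of them we can recolor the vertices of $S_0$ with distinct unused colors. This gives a proper coloring with $S_0\subseteq\Sigma$, and each result arises at most $m^j$ times. Thus $\PP(S_0\subseteq\Sigma)\geq\frac12n^{-j}$. By~\eqref{eq:tiny}, the probability that $\sigma$ is typical and $S_0\subseteq\Sigma(\sigma)$ is at least $\frac13n^{-j}$. On this event,
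\[
\beta\geq p_j\Big/\binom sj\geq e^{-x}n^{-j}.
\]
Since $j<1+(\log n)/100$, the first term on the right of~\eqref{eq:step2} is at least
\[
\tfrac16e^{-2x}n^{-2j}\geq e^{-L/2}.
\]
Hence $D>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $k\geq n-1$ use Corollary~\ref{cor:linear}. For the other values of $k$, suppose that~\eqref{eq:S} fails. Then Proposition~\ref{prop:many} shows that the hypothesis of Proposition~\ref{prop:dense} is satisfied, so~\eqref{eq:S} holds, a contradiction.
\end{proof}

\section{Concluding remarks and questions}\label{sec:concl}

We first show that the order of magnitude in Theorem~\ref{thm:main} is correct. The example is the multipartite version of McDiarmid's, and we claim no novelty for it.

\begin{proposition}\label{prop:sharp}
For every large $n$ there are a graph on $n$ vertices and an integer $k\geq n/(8\log n)$ for which~\eqref{eq:S} fails.
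\end{proposition}

\begin{proof}
Let $t=\lceil7\log n\rceil$ and $r=\lfloor n/t\rfloor$, so that $t\leq r$. Take a complete $r$-partite graph on $n$ vertices whose parts have sizes $t_1,\dots,t_r\in\{t,t+1\}$. Then $P(r)=r!$ and
\[
P(r+1)=(r+1)!\Big(1+\sum_{i}(2^{t_i-1}-1)\Big)\leq(r+1)!\;r\,2^t .
\]
Thus $P(r+1)/P(r)\leq n^22^t$. On the other hand, $(1+1/r)^n\geq e^{n/(r+1)}\geq e^{t-1}$. Since $(e/2)^t\geq n^{2.1}>e\,n^2$, inequality~\eqref{eq:S} fails for $k=r+1$, and $k\geq n/t\geq n/(8\log n)$.
\end{proof}

Corollary~\ref{cor:linear} uses only closure under refinement. Theorem~\ref{thm:main} also uses that each class is constrained separately, and the next example shows that this cannot be avoided.

\begin{proposition}\label{prop:linear}
There is $\gamma>0$ such that for every large $n$, inequality~\eqref{eq:S} fails for some family closed under refinement and some $k\geq\gamma n$.
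\end{proposition}

\begin{proof}
For a positive integer $t$ and a set partition $\pi$, let $h(\pi)=\sum_{B\in\pi}\lfloor|B|/t\rfloor$. Splitting a block does not increase $h$, so the families $\UU_j=\{\pi:h(\pi)\leq j\}$ are closed under refinement. Let $P_j$ count the corresponding colorings. The mean of $h$ for an unrestricted uniform $k$-coloring is
\[
E(k)=\sum_{j\geq0}\big(1-P_j(k)/k^n\big)=k\cdot\EE\lfloor Y/t\rfloor,
\]
where $Y$ is binomial with parameters $n$ and $1/k$.

For $1<y<2$, let $\mu_t(y)$ be the mean of $\lfloor N/t\rfloor$, where $N$ is a Poisson variable with mean $yt$. Then $\mu_t(y)\to1$ as $t\to\infty$, because $N/t\to y$ in $L^2$. Fix $t$ such that $\mu_t(5/3)\leq1.1$ and $\mu_t(4/3)\geq0.9$, and put $k_y=\lceil n/(yt)\rceil$. As $n\to\infty$, we have $tE(k_y)/n\to\mu_t(y)/y$. This limit is at most $0.66$ for $y=5/3$ and at least $0.675$ for $y=4/3$. So $E(k_{5/3})<E(k_{4/3})$ for large $n$, although $k_{5/3}<k_{4/3}$. Consequently~\eqref{eq:S} fails for some $\UU_j$ and some $k>k_{5/3}$.
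\end{proof}

\begin{remark}
Theorem~\ref{thm:main} extends to soft constraints. Give each edge of a hypergraph a weight in $[0,1]$, and give each coloring the product of the weights of its monochromatic edges. The resulting antiferromagnetic Potts partition function is the expected chromatic polynomial of a random sub-hypergraph, in which each edge is deleted independently with probability equal to its weight. It therefore satisfies~\eqref{eq:S} in the same range.
\end{remark}

For a class of families, consider the least $k_0\geq 2$ such that~\eqref{eq:S} holds for all its members on $n$ vertices and all integers $k\geq k_0$. We have shown that $k_0$ has order $n/\log n$ for graphs, for digraphs (which include graphs, by doubling the edges) and for hypergraphs. It has order $n$ for families closed under refinement. We have not determined the constants, and we made no attempt to optimize the number $100$.

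\begin{problem}
Find the asymptotics of $k_0$ for hypergraphs. Is it the same as for graphs? What is the best constant $\gamma$ in Proposition~\ref{prop:linear}?
\end{problem}

Finally, our arguments count colorings, so they concern only integer values of $k$, whereas Dong's theorem holds for real $k\geq n$. Theorem~\ref{thm:main} has no analogue for real $k$ of order $n/\log n$, because the chromatic polynomial of the complete graph changes sign at every positive integer up to $n-1$.

\end{document}
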